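# Cornering quiver schemes: a short proof from the positivity of a norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsch and Gammelgaard proved that quiver schemes at nongeneric stability embed into the moduli scheme of the cornered algebra, and that these embeddings are eventually bijective. Their proof rests on the theorems of Gelfand–Ponomarev and Malkin–Ostrik–Vybornov on Dynkin preprojective algebras. We give a short proof that assumes neither theorem: both follow from computing the norm of one explicit function on walks. We also give short proofs of the other three theorems in their introduction, and show that the eventual bijection need not be an isomorphism of schemes.

## 1. The theorem

We work over $\mathbb C$. Let $Q$ be a finite quiver with vertex set $F\sqcup J\sqcup K$, and put $H=F\sqcup J$. For a two-sided ideal $\mathfrak a$, set
$$A=\mathbb CQ/\mathfrak a,\qquad e=\sum_{i\in H}e_i,\qquad B=eAe .$$
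We make one assumption.

> $(*)$ $A/AeA$ is isomorphic, preserving vertex idempotents, to the preprojective algebra $\Pi$ of a disjoint union of finite ADE diagrams with vertex set $K$.

Recall that $\Pi$ is obtained by orienting the diagram, adding an opposite arrow $a^*$ for each arrow $a$, and imposing $\sum_a(aa^*-a^*a)=0$.

Fix $u\in\mathbb N^H$ and $\zeta\in\mathbb Z^{J\sqcup K}$ with $\zeta|_K=0$. Let $v,v'$ denote dimension vectors for $Q$ that restrict to $u$ on $H$. Write $X_v=\operatorname{Rep}(A,v)$ and $Y=\operatorname{Rep}(B,u)$ for the representation schemes, which may be nonreduced. Put
$$G_J=\prod_{i\in J}\mathrm{GL}(v_i),\qquad G_K=\prod_{i\in K}\mathrm{GL}(v_i),\qquad \chi(g)=\prod_{i\in J}\det(g_i)^{\zeta_i}.$$
The quiver schemes are
$$\mathcal M_\zeta(A,v)=\operatorname{Proj}\bigoplus_{m\ge0}\mathbb C[X_v]^{G_J\times G_K,\,\chi^m},\qquad 
\mathcal M_\zeta(B,u)=\operatorname{Proj}\bigoplus_{m\ge0}\mathbb C[Y]^{G_J,\,\chi^m}.$$

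**Theorem 1.** *Assume $(*)$. Then $B$ is finitely generated, and the following hold.*

1. *The functor $V\mapsto eV$ induces a $G_J$-equivariant closed embedding $X_v/\!\!/G_K\hookrightarrow Y$ and a closed embedding $c_v:\mathcal M_\zeta(A,v)\hookrightarrow\mathcal M_\zeta(B,u)$.*
2. *Let $v\le v'$, and let $S$ be any $A$-module of dimension $v'-v$, for example a sum of vertex simples. Then $V\mapsto V\oplus S$ induces a closed embedding $\mathcal M_\zeta(A,v)\hookrightarrow\mathcal M_\zeta(A,v')$ whose composite with $c_{v'}$ is $c_v$. These embeddings are independent of $S$ and compatible with composition.*
3. *There is an integer $r$, depending only on $A$ and $e$, such that $c_v$ is bijective on closed points whenever $v_k\ge r\sum_i u_i$ for all $k\in K$. It is then an isomorphism of the underlying reduced schemes.*

The vertex simples at $K$ are the modules pulled back along $A\to\Pi\to\mathbb C^K$.

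### Previous work

Theorem 1 is the main theorem of Bertsch and Gammelgaard [BG, Theorems 1.3 and 5.6]. They also assume that $\mathfrak a$ is homogeneous and that $J$ and $K$ are nonempty. Craw and Yamagishi [CY] introduced the method of taking the quotient by $G_K$ first, for framed McKay quivers. Craw [C] applied it to orbifold Quot schemes.

To my knowledge, [BG] contains the only earlier proof in this generality. It cites Lusztig's extension [L] of the Le Bruyn–Procesi theorem [LP], together with two facts that carry the whole ADE hypothesis:

- $\Pi$ is finite-dimensional (Gelfand–Ponomarev [GP]).
- $\Pi=\mathbb C^K+[\Pi,\Pi]$ (Malkin–Ostrik–Vybornov [MOV, Theorem 1.4]).

The second fact is what makes $c_v$ an embedding of *schemes*. It is proved in [MOV] for every good characteristic. As noted there, in characteristic zero its affine analogue also follows from the McKay correspondence and a Hochschild homology computation [CEG, §8.6].

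### What is new

- **One elementary computation replaces both facts** (§2). It uses only that an ADE diagram is a tree with largest adjacency eigenvalue less than $2$. It needs no case analysis, McKay correspondence or homological algebra.
- **The deduction is shorter** (§3). One argument, with no grading, replaces the two inductions on path length in [BG, Lemmas 5.3 and 5.8]. Part (2) follows formally from part (1), so the coordinate calculation of [BG, Proposition 4.3] is not needed.
- **The other results of [BG] have short proofs** (§4). In particular, their nonreducedness theorem follows from a parameter count, with no resolution of singularities.
- **Part (3) cannot be improved to an isomorphism of schemes** (§5). This answers a question of [BG] in the generality in which it was posed.

The complete proof of Theorem 1 is §§2–3. Beyond basic commutative algebra, it uses the Perron–Frobenius theorem, complete reducibility for $\mathrm{GL}_n$, and Weyl's first fundamental theorem.

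The inner products in §2 are borrowed from Jones's theory of annular consequences in planar algebras [J1, J2]; see [JR] for loop parameter less than $2$. Perron–Frobenius weights also appear in [MOV]. In §3, I keep the two-step quotient of [CY], and the use of traces and induced modules from [BG]. No result of these papers is assumed.

## 2. One inequality

Write $[\Pi,\Pi]$ for the linear span of the commutators, and $\mathbb C^K$ for the span of the vertex idempotents.

**Lemma 2.** *The algebra $\Pi$ is finite-dimensional, and $\Pi=\mathbb C^K+[\Pi,\Pi]$.*

*Proof.* We may assume the diagram is connected. It is then a tree with positive definite Cartan matrix. By Perron–Frobenius, there are numbers $d(i)>0$ and $\lambda<2$ with
$$\sum_{j\sim i}d(j)=\lambda\,d(i)\qquad(i\in K).$$

Reversing the orientation of an edge amounts to changing the sign of one arrow. We may therefore make every vertex a source or a sink. Writing paths as sequences of vertices, the relations become $\sum_{j\sim i}iji=0$.

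Let $n\ge1$, and let $f$ be a linear form on the degree $n$ part $\Pi_n$. Equivalently, $f$ is a function on walks of length $n$ such that
$$\sum_{j\sim i}f(\cdots iji\cdots)=0. \tag{R}$$
We treat two cases together.

- *Open case.* The form $f$ is arbitrary. A walk of length $m$ is a sequence $\gamma_0\cdots\gamma_m$ of successively adjacent vertices.
- *Closed case.* The form $f$ vanishes on $\Pi_n\cap[\Pi,\Pi]$. A nonclosed path is a commutator with an idempotent, and rotations of a closed path differ by commutators. So $f$ is a rotation-invariant function on closed walks. In this case a walk of length $m$ will mean a closed walk $(\gamma_t)_{t\in\mathbb Z/m}$, and (R) holds at every position. A tree has no closed walks of odd length, so we may assume $n$ is even.

For functions on walks of a given length, use the positive definite inner product
$$\langle g,h\rangle=\sum_\gamma \frac{g(\gamma)\overline{h(\gamma)}}{\prod_s d(\gamma_s)} .$$

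Consider walks of length $n+2$. Let $t$ be a position with two neighbours, so $1\le t\le n+1$ in the open case and $t\in\mathbb Z/(n+2)$ in the closed case. Say that $\gamma$ has a *spur* at $t$ if $\gamma_{t-1}\gamma_t\gamma_{t+1}$ has the form $iji$. Replacing this $iji$ by $i$ gives a walk $\gamma/t$ of length $n$. Define
$$g_t(\gamma)=\begin{cases}d(\gamma_t)\,f(\gamma/t)&\text{if $\gamma$ has a spur at $t$},\\0&\text{otherwise.}\end{cases}$$
We compute the inner products of these functions.

**(a) $\langle g_t,g_t\rangle=\lambda\|f\|^2$.** A walk with a spur at $t$ arises uniquely from a walk $\beta$ of length $n$ by replacing the vertex $i$ at a fixed position by $iji$. Its contribution is that of $\beta$ to $\|f\|^2$, multiplied by
$$\frac{d(j)^2}{d(i)d(j)}=\frac{d(j)}{d(i)}.$$
These factors sum to $\lambda$ over $j\sim i$.

**(b) $\langle g_t,g_{t+1}\rangle=\|f\|^2$.** A walk with spurs at $t$ and $t+1$ arises uniquely from a walk $\beta$ of length $n$ by replacing the step $ij$ at a fixed position by $ijij$. Removing either spur gives back $\beta$. The factor is now
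$$\frac{d(j)d(i)}{d(i)d(j)}=1.$$

**(c) $\langle g_t,g_s\rangle=0$ if $s\ne t,\,t\pm1$.** Fix every entry of $\gamma$ except $\gamma_t$. Whether $\gamma$ has spurs at $t$ and $s$ does not depend on $\gamma_t$, so suppose it has both. Neither $g_t(\gamma)/d(\gamma_t)$ nor $d(\gamma_s)$ depends on $\gamma_t$. The sum over $\gamma_t$ is therefore a multiple of $\sum_{\gamma_t}\overline{f(\gamma/s)}$. This is zero by (R), because the spur at $t$ survives in $\gamma/s$.

In the open case there are $n+1$ positions $t$ and $n$ adjacent pairs. In the closed case there are $n+2$ of each, and $(-1)^t$ is well defined because $n$ is even. Hence
$$0\le\Big\|\sum_t(-1)^tg_t\Big\|^2=
\begin{cases}\big((n+1)\lambda-2n\big)\,\|f\|^2&\text{in the open case},\\[2pt]
(n+2)(\lambda-2)\,\|f\|^2&\text{in the closed case}.\end{cases}$$
The first line forces $f=0$ for $n>\lambda/(2-\lambda)$, so $\Pi_n=0$ for these $n$. The second always forces $f=0$, so $\Pi_n\subset[\Pi,\Pi]$ for every $n\ge1$. ∎

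## 3. Proof of Theorem 1

**Step 1: $Ae$ is a finitely generated right $B$-module, and $B$ is a finitely generated algebra.**

This is a Schreier-type argument. Let $\Sigma$ be a finite generating set of $A$. By Lemma 2, $A=L+AeA$ for a finite-dimensional subspace $L$ containing $1$. So there are finitely many $a_i\in A$ with
$$L\Sigma\subset L+\sum_i a_ieA .$$
The right side is therefore a right ideal. It contains $1$, so it equals $A$. Multiplying by $e$ gives $Ae=Le+\sum_i a_iB$. Thus
$$Ae=m_1B+\dots+m_rB$$
for some $m_i\in Ae$, and we may take $m_1=e$.

For $s\in\Sigma$, write $sm_i=\sum_j m_jb_{sij}$ with $b_{sij}\in B$. Let $B'\subset B$ be the subalgebra generated by the finitely many elements $b_{sij}$ and $em_i$. Then $\sum_i m_iB'$ is a left ideal of $A$ containing $e$, so it contains $Ae$. Multiplying on the left by $e$ gives $B=B'$. In particular, $Y$ is of finite type.

**Step 2: the pullback $\varphi_v:\mathbb C[Y]\to\mathbb C[X_v]^{G_K}$ along $V\mapsto eV$ is surjective.**

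The first fundamental theorem [W] says that the $\mathrm{GL}(E)$-invariants in a tensor product of copies of $E$ and $E^*$ are spanned by the complete contractions, which pair each $E$ with an $E^*$.

The ring $\mathbb C[X_v]$ is an equivariant quotient of the tensor algebra on the matrix entries of the arrows. Invariants lift to this tensor algebra by complete reducibility. So $\mathbb C[X_v]^{G_K}$ is spanned by products of matrix entries in which, at each vertex of $K$, the row indices are paired with the column indices and summed over. Following the pairings splits such an expression into closed chains and open chains. A closed chain is the trace of a cycle. An open chain is a matrix entry of a path with both ends in $H$, so it lies in the image of $\varphi_v$.

It remains to treat traces. By Lemma 2,
$$A=\mathbb C^K+[A,A]+AeA .$$
As a function on $X_v$, the trace of an element of the first summand is constant. The trace of an element of the second is zero. For the third, $\operatorname{tr}(aea')=\operatorname{tr}(ea'ae)$ is the trace of an element of $B$, and so lies in the image of $\varphi_v$.

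**Step 3: adding a module.**

Pullback along $V\mapsto V\oplus S$ gives a map $\psi$ from the ring of $G_K$-invariants on $X_{v'}$ to that on $X_v$. Since $eS=0$, we have $\psi\varphi_{v'}=\varphi_v$. By Step 2, $\psi$ is the natural surjection
$$\mathbb C[Y]/\ker\varphi_{v'}\longrightarrow\mathbb C[Y]/\ker\varphi_v .$$
These maps are therefore independent of $S$ and compatible with composition.

**Step 4: for $v$ as in part (3), $\ker\varphi_v$ consists of nilpotents.**

Let $W$ be a closed point of $Y$. The $A$-module $V=Ae\otimes_BW$ satisfies $eV=W$, and $\dim V\le r\dim W$ by Step 1. Adding vertex simples at $K$ raises its dimension vector to $v$ without changing $eV$. Thus $X_v\to Y$ is surjective on closed points. Every element of $\ker\varphi_v$ therefore vanishes at all closed points of $Y$, and is nilpotent by the Nullstellensatz.

**Step 5: passing to Proj.**

The surjections $\varphi_v$ and $\psi$ are $G_J$-equivariant. By complete reducibility they remain surjective on $\chi^m$-semi-invariants. Since $\chi$ is trivial on $G_K$,
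$$\big(\mathbb C[X_v]^{G_K}\big)^{G_J,\,\chi^m}=\mathbb C[X_v]^{G_J\times G_K,\,\chi^m}.$$
We obtain compatible surjections between the graded rings that define the quiver schemes. This proves (1) and (2). For $v$ as in (3), Step 4 shows that the ideal of $c_v$ consists of nilpotents. This proves (3). ∎

## 4. The other theorems of Bertsch and Gammelgaard

### 4.1. The reduced point

**Corollary 3** ([BG, Theorem 1.1]). *For every $v\in\mathbb N^K$, the scheme $\operatorname{Rep}(\Pi,v)/\!\!/G_K$ is $\operatorname{Spec}\mathbb C$.*

*Proof.* Apply Step 2 with $A=\Pi$ and $H=\varnothing$. There are no open chains, and all traces are constant. The scheme is nonempty because all arrows may act by zero. ∎

### 4.2. Orbifold Quot schemes

Let $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ be a nontrivial finite subgroup. Its McKay graph is an affine ADE diagram with vertex set $I$, extending vertex $0$ and preprojective algebra $\tilde\Pi$. Join a new vertex $\infty$ to $0$. Let $\hat\Pi$ be the resulting preprojective algebra, with new arrows $b:\infty\to0$ and $b^*:0\to\infty$.

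Take $F=\{\infty\}$, a nonempty subset $J\subset I$, and $K=I\setminus J$. Let $\zeta$ be positive on $J$ and zero on $K$. For $v\in\mathbb N^I$, the Nakajima quiver scheme is
$$\mathfrak M_\zeta(v,\Lambda_0)=\mathcal M_\zeta(\hat\Pi,(1,v)).$$
For $v_J\in\mathbb N^J$, the orbifold Quot scheme $\operatorname{Quot}_J^{v_J}$ of [CGGS] is the fine moduli scheme of quotients of dimension $v_J$ of the $e_J\tilde\Pi e_J$-module $e_J\tilde\Pi e_0$.

**Corollary 4** ([BG, Theorem 1.4]; see also [C, CGGS]). *The scheme $\operatorname{Quot}_J^{v_J}$ is nonempty if and only if $\mathfrak M_\zeta(v,\Lambda_0)$ is nonempty for some $v$ with $v|_J=v_J$. For all sufficiently large such $v$,*
$$(\operatorname{Quot}_J^{v_J})_{\rm red}\cong\mathfrak M_\zeta(v,\Lambda_0)_{\rm red}.$$

We use two standard facts.

- *King's criterion* [K]. With a one-dimensional framing and positive stability at all other vertices, a module is semistable exactly when the framing generates it.
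- *The McKay correspondence* [CH, §3]. Representations $(V_i)_{i\in I}$ of the doubled affine quiver are equivalent to $\mathbb C\langle x,y\rangle\rtimes\Gamma$-modules $U=\bigoplus_i\rho_i\otimes V_i$. Here the $\rho_i$ are the irreducible representations of $\Gamma$, and $\rho_0$ is trivial. On the $i$-th summand, $[x,y]$ acts as a nonzero multiple of the preprojective expression at $i$.

*Proof.* Deleting $J$ from an affine diagram leaves a union of finite ADE diagrams, so $A=\hat\Pi$ satisfies $(*)$. Put $u=(1,v_J)$. By Theorem 1, both assertions follow once we identify $\mathcal M_\zeta(B,u)_{\rm red}$ with $(\operatorname{Quot}_J^{v_J})_{\rm red}$.

Let $W\in Y$ be a semistable closed point. Then $V=Ae\otimes_BW$ is finite-dimensional and generated by $V_\infty=\mathbb C$. We show that $b^*$ acts on $V$ by zero, following Nakajima [N, Chapter 2].

Pass to $U$, and regard $b$ and $b^*$ as maps $\mathbb C\to U$ and $U\to\mathbb C$ through the summand $V_0$. After rescaling $b^*$, the relations give $[x,y]=bb^*$. The space $U$ is spanned by the vectors $wb(1)$, where $w$ runs over words in $x,y$. So it suffices to show that
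$$\tau(w):=b^*wb=\operatorname{tr}(w[x,y])$$
is always zero.

Suppose $\tau$ vanishes on words shorter than $m$. Since $\tau(w_1[x,y]w_2)=\tau(w_1)\tau(w_2)$, the value of $\tau$ on a word of length $m$ is unchanged by permuting its letters. For $p+q=m$ we then have
$$0=\operatorname{tr}[x,x^py^{q+1}]=\sum_{k=0}^q\tau(y^{q-k}x^py^k)=(q+1)\,\tau(x^py^q).$$
This completes the induction.

Thus every semistable $W=eV$ is a module over
$$\bar B=e\big(\hat\Pi/(b^*)\big)e=\mathbb Ce_\infty\oplus e_J\tilde\Pi e_0b\oplus e_J\tilde\Pi e_J .$$
The closed embedding $\mathcal M_\zeta(\bar B,u)\hookrightarrow\mathcal M_\zeta(B,u)$ is therefore an isomorphism on reduced schemes.

Finally, a $T$-point of $\operatorname{Rep}(\bar B,u)$ is a family $Z$ of $e_J\tilde\Pi e_J$-modules with bases, together with a module map $e_J\tilde\Pi e_0\otimes\mathcal O_T\to Z$. By King's criterion it is semistable exactly when this map is onto. So the semistable locus is the principal $G_J$-bundle of bases of the universal quotient on $\operatorname{Quot}_J^{v_J}$. Hence $\mathcal M_\zeta(\bar B,u)\cong\operatorname{Quot}_J^{v_J}$, as in [CGGS, Proposition 4.2]. ∎

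### 4.3. A nonreduced representation scheme

Let $\delta$ be the minimal positive imaginary root of an affine diagram. Let $\delta_K$ be its restriction to the finite diagram, which is the highest root.

**Proposition 5** ([BG, Theorem 1.2]). *In types D and E, the scheme $X=\operatorname{Rep}(\Pi,\delta_K)$ is not reduced.*

*Proof.* In these types the extending vertex has a unique neighbour $c$. The equations $\delta_0=1$ and $2\delta_i=\sum_{j\sim i}\delta_j$ give
$$\delta_c=2,\qquad\sum_{j\in K,\ j\sim c}\delta_j=3 .$$
Orient the finite diagram so that $c$ is a source. Let $R$ be the space of representations of this quiver of dimension $\delta_K$, and put $N=\dim R$. Since $\delta_K$ is a root, $\dim G_K=N+1$.

The scheme $X$ is the zero fibre of the moment map $\mu$ on $T^*R$. As a set, it is the union of the conormal bundles of the $G_K$-orbits in $R$. There are finitely many orbits by Gabriel's theorem [G], so $\dim X=N$.

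At a point $V$, the cokernel of $d\mu$ is dual to the Lie algebra $\operatorname{End}_\Pi V$ of the stabiliser. Hence
$$\dim T_VX=2N-\dim G_K+\dim\operatorname{End}_\Pi V=N-1+\dim\operatorname{End}_\Pi V .$$
Every module with a nonscalar endomorphism is therefore a singular point. If $X$ were reduced, its singular locus would have dimension less than $N$. So it suffices to find an $N$-dimensional family of such points.

Put $E=\bigoplus_{j\in K,\,j\sim c}V_j\cong\mathbb C^3$. The arrows at $c$ form maps $x:V_c\to E$ and $y:E\to V_c$. Choose:

- any $x$ of rank one (4 parameters);
- any $y$ that factors through a map $E/\operatorname{im}x\to\ker x$ (2 parameters);
- on the other edges, arbitrary maps along the orientation and zero maps against it ($N-6$ parameters).

The relations hold because $xy=0$ and $yx=0$. The composite $V_c\to V_c/\ker x\cong\ker x\subset V_c$, extended by zero at the other vertices, is a nonzero nilpotent endomorphism of the module. ∎

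## 5. The bijection need not be an isomorphism

Bertsch and Gammelgaard ask whether the bijections in Theorem 1(3) are isomorphisms of schemes [BG, §1 and Remark 5.9]. In general they are not.

Take $F=\varnothing$, $J=\{1\}$ and $K=\{2\}$. Take arrows $x:1\to2$ and $y:2\to1$, and impose the single homogeneous relation $xy=0$, where $xy$ is the cycle at vertex $2$. Then $A/AeA=\mathbb C$ is the preprojective algebra of type $A_1$, and $B=\mathbb C[z]/(z^2)$ with $z=yx$. For $u=1$ and $\zeta=0$,
$$\mathcal M_0(B,1)=\operatorname{Spec}\mathbb C[z]/(z^2).$$
On every $X_v$, however,
$$\varphi_v(z)=\operatorname{tr}(yx)=\operatorname{tr}(xy)=0 .$$
So for every $v$, the map $c_v$ is the inclusion of the reduced point in a double point. This example does not decide the question for the particular algebras of §4.2.
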